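# A short proof that ϑ(G □ K_k) = min{kϑ(G), n} = ϑ_k(G) for highly regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carli Silva, Coutinho, Oliveira and Tunçel proved the identity in the title for every real $k\ge1$ and every graph in a homogeneous partially coherent algebra. We give a short proof that uses only the spectral theorem and the Schur product theorem. One two-sided inequality supplies all the spectral information, and one chain of matrix inequalities then solves both semidefinite programs for every $k$.

## 1. The theorem

Let $G$ be a graph with $n\ge1$ vertices and adjacency matrix $A$. All matrices are real and $n\times n$. We write $J=\mathbf 1\mathbf 1^{\mathsf T}$, $\langle M,N\rangle=\sum_{i,j}M_{ij}N_{ij}$, $\circ$ for the entrywise product, and $\preceq$ for the positive semidefinite order on symmetric matrices.

The Lovász number [1] is

$$
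\vartheta=\vartheta(G)=\max_{X\in\mathcal F}\langle J,X\rangle,\qquad
\mathcal F=\{X\succeq0:\ A\circ X=0,\ \operatorname{tr}X=1\}.
$$

It satisfies $1\le\vartheta\le n$. By scaling, the definition gives

$$
0\le\langle J,N\rangle\le\vartheta\operatorname{tr}N
\qquad\text{whenever } N\succeq0 \text{ and } A\circ N=0. \tag{1}
$$

For real $k\ge1$, the Narasimhan–Manber number [2, 3] and the theta number of the Cartesian product [4] are

$$
\vartheta_k(G)=\max\{\langle J,Z\rangle:\ 0\preceq Z\preceq I,\ A\circ Z=0,\ \operatorname{tr}Z\le k\}, \tag{2}
$$

$$
\vartheta(G\,\square\,K_k)=\max\{\langle J,P\rangle:\ X\in\mathcal F,\ 0\preceq P\preceq kX,\ \operatorname{diag}P=\operatorname{diag}X\}. \tag{3}
$$

Program (3) is the Gvozdenović–Laurent program in the variables of [7, §2.2]. As in [6], it is the definition of the left side when $k$ is not an integer. The appendix checks that (2) and (3) agree with the programs as written in [6].

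A *partially coherent algebra* for $G$ is a matrix algebra that contains $I$, $J$ and $A$, and is closed under transposition and under entrywise multiplication by $I$ and by $A$. It is *homogeneous* if all its matrices have constant diagonal. Vertex-transitive graphs, distance-regular graphs and 1-walk-regular graphs all have such an algebra.

**Theorem 1** ([6, §2.1]). *If $G$ has a homogeneous partially coherent algebra, then for every real $k\ge1$,*

$$
\vartheta(G\,\square\,K_k)=\min\{k\vartheta(G),n\}=\vartheta_k(G). \tag{4}
$$

## 2. Previous work and what is new

Sinjorgo and Sotirov [5, Theorem 5.11] proved (4) for integer $k$ and graphs that are both vertex- and edge-transitive. Theorem 1 is due to Carli Silva, Coutinho, Oliveira and Tunçel [6].

Coutinho and Higino [7] later proved $\vartheta(G\,\square\,K_k)\le\vartheta_k(G)$ for all graphs. They construct a matrix $R$ that vanishes on the edges and satisfies $J/n\preceq R\preceq I$ and $\operatorname{tr}R\le\vartheta(\overline G)$. Together with the product formula $\vartheta(G)\vartheta(\overline G)=n$ from [8], this gives another route to the second equality in (4). That route relies on the entropy splitting theorem and on antiblocking duality for theta bodies.

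The contribution of this note is a simpler proof of Theorem 1. It replaces the ingredients of the proof in [6] as follows.

| In [6] | Here |
|---|---|
| The cited theorem that projection onto a $*$-algebra preserves positivity, followed by a separate eigenvalue lemma | The two sides of the single inequality (6) |
| The cited formula $\vartheta(G)\vartheta(\overline G)=n$, used to identify $n/\vartheta$ | Not used, and recovered in Section 4 |
| An orthonormal basis of the algebra adapted to $G$ and $\overline G$ | One sum of squares |
| Two separate constructions, the second with two semidefiniteness checks and three cases for $k$ | The single chain (8), with no cases |

The first row is the main step. We take an eigenprojector of the *projected* optimum and multiply it entrywise by the *original* optimum. Inequality (1) then bounds the eigenvalue from both sides, before the projected matrix is even known to be feasible.

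Projecting onto the algebra and comparing with an entrywise product are both ideas used in [6], and our optimal solutions coincide with theirs after a change of variables. Testing a projected matrix against polynomials in itself is a known way to prove positivity; see [9, Lemma 4.6] and [10, §2.3].

## 3. Proof of Theorem 1

Put $m=\min\{k\vartheta,n\}$.

**Step 1: both values are at most $m$.** In (2) we have $\langle J,Z\rangle\le k\vartheta$ by (1). In (3) we have $\langle J,P\rangle\le k\langle J,X\rangle\le k\vartheta$. Also $Z\preceq I$, and $P\preceq I$ because $P\succeq0$ has trace 1. So both objectives are at most $\langle J,I\rangle=n$.

**Step 2: one identity, four substitutions.** Let $\mathcal S$ be the space of symmetric matrices in the algebra. Choose $X_0\in\mathcal F$ with $\langle J,X_0\rangle=\vartheta$, and let $X$ be its orthogonal projection onto $\mathcal S$. Thus

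$$
\langle X,M\rangle=\langle X_0,M\rangle\qquad\text{for all }M\in\mathcal S. \tag{5}
$$

- Taking $M=I$ gives $\operatorname{tr}X=1$, so every diagonal entry of $X$ is $1/n$.
- Taking $M=J$ gives $\langle J,X\rangle=\vartheta$.
- Taking $M=A\circ X$ gives $\sum_{i,j}A_{ij}X_{ij}^2=0$, so $A\circ X=0$.
- Take $M=E$, the orthogonal projector onto the eigenspace of an eigenvalue $\lambda$ of $X$. It is a polynomial in $X$, so it lies in $\mathcal S$ and has constant diagonal. By the Schur product theorem, (1) applies to $X_0\circ E$. Hence

$$
0\ \le\ \underbrace{\langle J,X_0\circ E\rangle}_{=\ \langle X,E\rangle\ =\ \lambda\operatorname{tr}E}\ \le\ \vartheta\operatorname{tr}(X_0\circ E)=\frac{\vartheta}{n}\operatorname{tr}E. \tag{6}
$$

So all eigenvalues of $X$ lie in $[0,\vartheta/n]$. Therefore $X\in\mathcal F$, and $B=(n/\vartheta)X$ satisfies $0\preceq B\preceq I$. Since $\mathbf 1^{\mathsf T}(I-B)\mathbf 1=0$, we have $B\mathbf 1=\mathbf 1$. Thus $J/n$ is one term of a spectral decomposition of $B$, and

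$$
J/n\preceq B\preceq I. \tag{7}
$$

**Step 3: both values are at least $m$.** Since $\vartheta\le m\le n$, we can write $m=(1-t)\vartheta+tn$ with $t\in[0,1]$. Put

$$
P=(1-t)X+tJ/n,\qquad Z=(1-t)X+tB=\frac m\vartheta X.
$$

Both matrices have entry sum $m$. By (7) and $m\le n$,

$$
0\preceq P\preceq Z\preceq B\preceq I. \tag{8}
$$

The matrix $Z$ is feasible in (2), because $A\circ Z=0$ and $\operatorname{tr}Z=m/\vartheta\le k$. The pair $(X,P)$ is feasible in (3), because $Z\preceq kX$ and $J/n$ has the same diagonal as $X$. ∎

## 4. The converse

This section is not needed for Theorem 1. It shows that Step 2 proves nothing superfluous: for an arbitrary graph, its conclusion is equivalent to (4). It also recovers the product formula that [6] takes as an input. For integer $k$, the link between $\vartheta(G\,\square\,K_k)=n$ and $\vartheta(\overline G)$ goes back to [4].

**Proposition 2.** *Let $G$ be any graph and put $r=n/\vartheta(G)$. The following are equivalent.*

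(a) *Identity (4) holds for all real $k\ge1$.*

(b) $\vartheta(G\,\square\,K_r)=n$.

(c) *Some $X\in\mathcal F$ with constant diagonal satisfies $J/n\preceq rX\preceq I$.*

(d) $\vartheta(G)\vartheta(\overline G)=n$.

*Proof.* The only positive semidefinite matrix with trace 1 and entry sum $n$ is $J/n$. Hence, for $\ell\ge1$,

$$
\vartheta(G\,\square\,K_\ell)=n\iff J/n\preceq\ell X\ \text{ for some }X\in\mathcal F\text{ with constant diagonal}. \tag{9}
$$

Taking $k=r$ shows that (a) implies (b).

Assume (b), and take $X$ from (9) with $\ell=r$. For every vector $h$, applying (1) to $X\circ hh^{\mathsf T}$ gives $h^{\mathsf T}Xh\le\vartheta\|h\|^2/n$. This proves (c).

Assume (c). Taking entry sums gives $\langle J,X\rangle=\vartheta$. Steps 1 and 3 do not use the algebra, so they give (a).

It remains to compare (b) and (d). By [1, Theorem 3], $\vartheta(\overline G)$ is the minimum of $\lambda_{\max}(M)$ over symmetric matrices $M$ that equal 1 on the diagonal and on the edges of $G$. Under the substitution $M=\ell I+J-\ell nX$, the right side of (9) says exactly that some such $M$ satisfies $M\preceq\ell I$. Therefore $\vartheta(G\,\square\,K_\ell)=n$ if and only if $\ell\ge\vartheta(\overline G)$.

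In particular, Step 1 with $k=\vartheta(\overline G)$ gives $\vartheta(\overline G)\ge r$. So (b) holds if and only if $\vartheta(\overline G)=r$, which is (d). ∎

## Appendix: agreement with the definitions in [6]

**Program (2).** In [6] the trace constraint is written $\operatorname{tr}Z=k$, with the remark that $\operatorname{tr}Z\le k$ gives the same value. To see this for $k\le n$, move a feasible $Z$ along the segment towards $I$ until its trace is $k$. The other constraints are preserved, and the objective does not decrease because $Z\preceq I$. For $k>n$, only the inequality version is feasible.

**Program (3).** Following [4, Theorem 2.7], the authors of [6] maximize $k\langle J,U\rangle+k(k-1)\langle J,W\rangle$ over symmetric $U,W$ subject to

$$
U\succeq W,\quad U+(k-1)W\succeq0,\quad A\circ U=0,\quad \operatorname{diag}W=0,\quad k\operatorname{tr}U=1.
$$

Put $X=kU$ and $P=kU+k(k-1)W$. The objective becomes $\langle J,P\rangle$, and

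$$
kX-P=k(k-1)(U-W),\qquad P-X=k(k-1)W.
$$

For $k>1$, this substitution is a bijection onto the feasible set of (3). For $k=1$, both programs have value $\vartheta$, attained with $W=0$ and $P=X$ respectively.

## References

1. L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 1–7.
2. G. Narasimhan and R. Manber, A generalization of Lovász's θ function, in *Polyhedral Combinatorics*, DIMACS Series 1, AMS, 1990.
3. F. Alizadeh, Interior point methods in semidefinite programming with applications to combinatorial optimization, *SIAM J. Optim.* 5 (1995), 13–51.
4. N. Gvozdenović and M. Laurent, The operator Ψ for the chromatic number of a graph, *SIAM J. Optim.* 19 (2008), 572–591.
5. L. Sinjorgo and R. Sotirov, On the generalized ϑ-number and related problems for highly symmetric graphs, *SIAM J. Optim.* 32 (2022), 1344–1378.
6. M. K. Carli Silva, G. Coutinho, T. Oliveira and L. Tunçel, On some k-fold generalizations of Lovász theta and their sandwich theorems, arXiv:2609.06312 (2026).
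7. G. Coutinho and L. Higino, A lifted entropy splitting lemma and applications, arXiv:2610.40145 (2026).
8. M. K. de Carli Silva, G. Coutinho, C. Godsil and D. E. Roberson, Algebras, graphs and thetas, arXiv:1910.06260 (2019).
9. B. Szegedy, Edge coloring models and reflection positivity, arXiv:math/0505035 (2005).
10. C. Bachoc, D. C. Gijswijt, A. Schrijver and F. Vallentin, Invariant semidefinite programs, arXiv:1007.2905 (2010).
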